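\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Bb}{\mathcal B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sd}{\mathsf d}
\newcommand{\Zab}{Z^{\rm ab}_N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\title[Quantum hyperbolic and surgery invariants]{The quantum hyperbolic and surgery invariants of links in $3$-manifolds}
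\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baseilhac and Benedetti showed that their quantum hyperbolic invariants of links in $S^3$ are the Kashaev invariants. We extend this identification to all links in all closed oriented $3$-manifolds and to all reducible $PSL(2,\C)$-characters. When the character lifts to $SL(2,\C)$, the state sum is, up to normalization, the product of the Costantino--Geer--Patureau-Mirand invariant, an abelian Gauss sum and an $N$th root of the classical Chern--Simons invariant. As an application, the quantum hyperbolic invariants of the unknot in a homology sphere are the $SO(3)$ Witten--Reshetikhin--Turaev invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a non-empty link in a closed connected oriented $3$-manifold $W$, and let $N>1$ be odd. The Kashaev invariant $\langle\,\cdot\,\rangle_N$ of links in $S^3$ \cite{K2} has two extensions to such pairs:
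\begin{enumerate}
\item the \emph{quantum hyperbolic} (QH) invariants $\Hh_N(W,L,\rho)$ of Baseilhac and Benedetti \cite{BB04,BB05}, which are state sums over triangulations and depend on a representation $\rho\colon\pi_1(W)\to PSL(2,\C)$;
\item the \emph{surgery} invariants $\sN_N(W,L,\omega)$ of Costantino, Geer and Patureau-Mirand \cite{CGP}, which depend on a class $\omega\in H^1(W;\C/2\Z)$. We always color $L$ by the Kashaev module $V_0$.
\end{enumerate}
Write $\equiv_k$ for equality up to a $k$th root of unity. Our main result is:

\begin{teo}\label{main}
Let $\rho\colon\pi_1(W)\to SL(2,\C)$ be upper triangular, with diagonal entries $e^{\pm i\pi\omega}$. For every non-empty link $L\subset W$ and every odd $N>1$,
\[
\Hh_N(W,L,\rho)\ \equiv_N\ N^{-3b_1(W)/2}\;e^{-2\pi i\,{\rm cs}(\omega)/N}\;\Zab(W)\;\sN_N(W,L,\omega).
\]
\end{teo}

Here $\Zab(W)$ is the Gauss sum invariant of Murakami, Ohtsuki and Okada \cite{MOO}, of modulus $|H^1(W;\Z/N)|^{1/2}$, and ${\rm cs}(\omega)\in\mathbb Q/\Z$ is the Chern--Simons invariant of the diagonal part of $\rho$. Both are recalled in Section \ref{surg}. Our orientation convention is fixed in Remark \ref{orient}.

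For $W=S^3$ the first three factors are $1$ and the last is $\langle L\rangle_N$ \cite{MM,CGP}. So Theorem \ref{main} contains the main theorem of \cite{BB11}, in the sharper form without sign ambiguity obtained in \cite{BB15}. Our proof does not use that identification. To our knowledge no such formula was known for other closed manifolds. A relation between $\sN_N$ and state sums of Kashaev's type is asked for in the introduction of \cite{CGP}.

We deduce Theorem \ref{main} from a formula that covers every reducible representation, including those that do not lift to $SL(2,\C)$. Each pair $(W,L)$ has an \emph{adapted presentation} $(\beta,r)$, in which $W$ is the $0$-surgery on the closure of a pure braid $\beta$ (Lemma \ref{adapted}). In Section \ref{surg} we attach to it an explicit trace $\Phi(\beta,r,\omega)$ of $R$-matrices of quantum $sl_2$.

\begin{teo}\label{formula}
Let $(\beta,r)$ be an adapted presentation of $(W,L)$, with $n$ strands and linking matrix $\Lambda$. Let $\rho\colon\pi_1(W)\to PSL(2,\C)$ be upper triangular, with diagonal part $\pm{\rm diag}(e^{i\pi\omega_j},e^{-i\pi\omega_j})$ at the $j$th meridian. Then
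\[
\Hh_N(W,L,\rho)\ \equiv_{2N}\ N^{-2n}\,q^{-\omega\cdot\Lambda\omega/2}\Big(\sum_{z\in(\Z/N)^n}\zeta^{-z\cdot\Lambda z}\Big)\,\Phi(\beta,r,\omega).
\]
If $\Lambda\omega\in2\Z^n$, this holds with $\equiv_N$.
\end{teo}

For the trivial representation these theorems evaluate the state sums that Kashaev proposed in \cite{K1} for arbitrary pairs $(W,L)$; see Section \ref{appl}. They also show that these sums contain the $SO(3)$ Witten--Reshetikhin--Turaev invariant ${\rm WRT}_N(W)$, normalized to be $1$ on $S^3$.

\begin{cor}\label{local}
Suppose that $L$ lies in a ball. Put $h(W)=|H_1(W;\Z)|$ if this is finite, and $h(W)=0$ otherwise. Then
\[
\Hh_N(W,L,\rho_{\rm triv})\equiv_N h(W)\,\Zab(W)\,{\rm WRT}_N(W)\,\langle L\rangle_N .
\]
In particular, the QH invariant of the unknot in an integral homology sphere $W$ is ${\rm WRT}_N(W)$. If $\rho$ is as in Theorem \ref{main} and $\omega\notin H^1(W;\Z/2\Z)$, then $\Hh_N(W,L,\rho)=0$.
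\end{cor}

The shape of Theorem \ref{main} has precedents. Chang and Cui \cite{CC} identified Kuperberg invariants of Hopf algebras with Hennings invariants of their doubles. Chen and Kerler \cite{CK} split the Hennings invariant of the double of the quantum Borel algebra into an $sl_2$ factor and an abelian factor; see also \cite{MST}. These works do not treat the QH state sums. For mapping tori of punctured surfaces, Garoufalidis and Yu \cite{GY} found an abelian factor in the QH invariants. For link complements in $S^3$, McPhail-Snyder \cite{MS} expects the QH invariants to agree with his $R$-matrix invariants up to an $N$th root of the Chern--Simons invariant.

Our proof uses two ideas of Kashaev: the matrix dilogarithm is a Clebsch--Gordan operator \cite{K1}, and the $R$-matrix of a double is a product of pentagon operators \cite{K3}. We organize the second by edge slides, as in \cite{MV}, and we vary charges as in \cite{Neu}. The main difficulty is that the link must pass through every vertex of the triangulation, including those on the surgery cores. We pull $L$ through these vertices by a local change of charges, and show that this change turns an ordinary trace into the integral of the quantum group. It plays the part of the chromatic maps of \cite{CGPV}.

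We do not treat irreducible characters. Section \ref{ops} uses two fixed points of $\rho$, and we know of no surgery invariant of closed manifolds to compare with in the irreducible case; its construction is proposed in \cite{MS}. The explicit verifications are gathered in Section \ref{compute}.

\medskip
\noindent{\bf Notations.} We put $N=2m+1$, $q=e^{i\pi/N}$, $\zeta=q^2$, $\{x\}=q^x-q^{-x}$, $(k)=(1-\zeta^{-k})/(1-\zeta^{-1})$ and $(k)!=(1)\cdots(k)$. Half-integer exponents of $\zeta$, or of operators of order $N$, are read in $\Z/N$. On $\C^N$, with basis $(e_i)_{i\in\Z/N}$, we use $Qe_i=\zeta^ie_i$ and $Te_i=e_{i-1}$. For operators, $\equiv_N$ means equality up to one overall $N$th root of unity.

\section{The two families of invariants}

\subsection{QH state sums}
We follow \cite[\S2]{BB11}. Let $\Tt$ be a triangulation of $W$ with $n_0$ vertices, in which every edge has distinct endpoints. Let $H$ be a subcomplex that is isotopic to $L$ and contains all the vertices. Fix a \emph{branching}, that is, edge orientations which order the vertices $0,1,2,3$ of each tetrahedron. It gives each tetrahedron a sign $*=\pm1$.

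The edges $\{01,23\}$, $\{12,03\}$, $\{02,13\}$ are said to have \emph{type} $0,1,2$. A \emph{charge} attaches to the three types, in each tetrahedron, integers $(c_0,c_1,c_2)$ of sum $1$. The sum of the charges about an edge $e$ is its \emph{total charge} $C(e)$. The triangulation is \emph{distinguished} if $C(e)=0$ on $H$ and $C(e)=2$ elsewhere.

Until Section \ref{nonlift}, $\rho$ takes values in $SL(2,\C)$. Attach $\rho$-equivariantly a vector $\xi\in\C^2$ to each vertex of the universal cover, so that $p_e=\det(\xi_{\rm tail},\xi_{\rm head})\ne0$ for all edges. These vectors idealize $\rho$. Any choice of logarithms of the $p_e$ defines a flattening, with log-branches
\[
l_0=\log p_{12}+\log p_{03}-\log p_{02}-\log p_{13},\qquad
l_1=\log p_{02}+\log p_{13}-\log p_{01}-\log p_{23}.
\]
We call $x_e=\exp(\frac1N\log p_e)$ the \emph{root} of $e$; it may be any $N$th root of $p_e$. Put
\begin{equation}\label{uv}
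u=\frac{x_{12}x_{03}}{x_{02}x_{13}},\qquad v=\frac{x_{01}x_{23}}{x_{02}x_{13}},\qquad\text{so that } u^N+v^N=1 .
\end{equation}
The $N$th root moduli of \cite{BB11} are then $w_0'=u\zeta^{-*c_0/2}$ and $w_1'=v^{-1}\zeta^{-*c_1/2}$. The tetrahedron carries the \emph{matrix dilogarithm}
\[
\big((w_0')^{-c_1}(w_1')^{c_0}\big)^m\ \Ll^{*}(w_0',1/w_1'),
\]
where
\begin{align*}
\Ll(u,v)^{ij}_{kl}&=h(u)\,\zeta^{kj+k^2/2}\,\psi(u,v|i-k)\,\delta_{i+j,l},\\
\Ll^{-1}(u,v)^{kl}_{ij}&=\frac{1-u^N}{N(1-u)h(u)}\,\frac{\zeta^{-kj-k^2/2}}{\psi(u/\zeta,v|i-k)}\,\delta_{i+j,l}.
\end{align*}
Here $\psi(u,v|k)=\prod_{j=1}^kv/(1-u\zeta^j)$, and $h(u)=g(u)/g(1)$ with $g(u)=\prod_{j=1}^{N-1}(1-u\zeta^{-j})^{j/N}$. The indices $i,j,k,l$ sit on the faces $013,123,012,023$. Upper indices are \emph{inputs} and lower indices are \emph{outputs}. The state sum $\Hh_N(\Tt)$ is $N^{2-n_0}$ times the contraction of all these tensors.

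\begin{teo}[\cite{BB04,BB05}; \cite{BB15} for the sign]\label{BB}
Suppose that $\Tt$ is distinguished, and that the flattening and the charge have zero weights in $H^1(W;\Z/2)$, as can always be arranged. Then, up to $\equiv_N$, the number $\Hh_N(\Tt)$ depends only on $(W,L)$ and on the conjugacy class of $\rho$ in $PSL(2,\C)$. This defines $\Hh_N(W,L,\rho)$.
\end{teo}

By \eqref{uv} and $c_0+c_1+c_2=1$, the product of the scalar factors is
\begin{equation}\label{scalar}
\prod_{\rm tetrahedra}\big((w_0')^{-c_1}(w_1')^{c_0}\big)^m\ \equiv_N\prod_{\rm tetrahedra}(x_{02}x_{13})^m\ \prod_e x_e^{-mC(e)} .
\end{equation}

\begin{lem}\label{reduce}
The condition on the weights may be dropped. If $\rho$ is triangular, then $\Hh_N(W,L,\rho)$ depends only on its diagonal part.
\end{lem}
\begin{proof}
Let $(f,c)$ be our flattening and charge, and let $(f',c')$ have zero weights. The pair $(f+N(f'-f),c+N(c'-c))$ is congruent to $(f',c')$ modulo $2$, so it has zero weights. It has the same $w_j'$ and the same total charges as $(f,c)$. By \eqref{scalar} it gives the same state sum.

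The conjugates $\rho_t$ of $\rho$ by ${\rm diag}(t,t^{-1})$ tend to the diagonal part $\rho_0$ as $t\to0$. Vectors $\xi$ chosen for $\rho_0$ deform to vectors for $\rho_t$. Then $\Hh_N(\Tt)^N$ is continuous at $t=0$ and constant for $t\neq0$.
\end{proof}

We list the sides of a branched triangle $f$ in the order $(01,12,02)$. To these three sides $e$ we attach the operators $S_{e,f}=Q,\ TQ^{-1},\ T^{-1}$ respectively.

\begin{lem}\label{roots}
Multiply by $\zeta$ the root of one edge $e$ of a tetrahedron. Up to $\equiv_N$, this composes its tensor with $S_{e,f}$ at each input face $f\supset e$, and with $S_{e,f}^{-1}$ at each output face $f\supset e$.
\end{lem}
The proof is in Section \ref{c-dilog}.

\subsection{Surgery invariants}\label{surg}
For $\omega\in\C$ let $U_\omega$ be generated by $\sE,\sF,\sK$, with
\begin{gather*}
\sK\sE=\zeta\sE\sK,\qquad \sK\sF=\zeta^{-1}\sF\sK,\qquad [\sE,\sF]=(\sK-\sK^{-1})/\{1\},\\
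\sE^N=\sF^N=0,\qquad\sK^N=q^{N\omega}.
\end{gather*}
Write $\sK=q^\omega\zeta^A$. A \emph{weight module} is a module on which $A$ is lifted to an integer grading, raised by one by $\sE$ and lowered by one by $\sF$. Its weight operator is $\mathsf H=\omega+2A$. The regular module admits such a grading. Weight modules form the ribbon category of \cite{CGP}. Its pivot is $\sK^{1-N}$, and its braiding $\mathsf c$ is given, omitting the permutation of the factors, by
\begin{equation}\label{braiding}
\mathsf c^{-1}=\sum_{j=0}^{N-1}\frac{(-\{1\})^j\,\zeta^{-j(j-1)/2}}{(j)!}\;(\sF^j\otimes\sE^j)\;q^{-\mathsf H\otimes\mathsf H/2}.
\end{equation}
Let $V_\alpha$ be the $N$-dimensional module generated by a highest weight vector of weight $\alpha+N-1$. Put $\sd(\alpha)=N\{\alpha\}/\{N\alpha\}$ and $I=\{1-N,3-N,\dots,N-1\}$. Define linear forms on $U_\omega$ by
\[
\chi_\omega=N\sum_{k\in I}\Tr_{V_{\omega+k}},\qquad
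\mu_\omega(\sF^i\sE^j\sK^l)=\frac{N^3}{\{1\}^{2N-2}}\,\delta_{i,N-1}\delta_{j,N-1}\delta_{l,0}\quad(0\le i,j,l<N).
\]
The form $\mu_\omega$ is the symmetrized integral. The next fact is well known; we check the constant in Section \ref{c-int}.

\begin{lem}\label{integral}
If $\omega\notin\Z$, then $\mu_\omega=\sum_{k\in I}\sd(\omega+k)\Tr_{V_{\omega+k}}$. By continuity, $\mu_\omega$ is a trace for every $\omega$.
\end{lem}

Let $W$ be obtained by surgery on $J=J_1\cup\dots\cup J_n$. Let $\Lambda$ be the linking matrix, with $b_\pm$ positive and negative eigenvalues. A class in $H^1(W;\C/2\Z)$ is given by a vector $\omega\in\C^n$ with $\Lambda\omega\in2\Z^n$. We set
\[
{\rm cs}(\omega)=\tfrac14\,\omega\cdot\Lambda\omega \bmod\Z,\qquad
\Zab(W)=N^{-n/2}\Big(\frac{\mathfrak g}{\sqrt N}\Big)^{b_--b_+}\sum_{z\in(\Z/N)^n}\zeta^{-z\cdot\Lambda z},
\]
where $\mathfrak g=\sum_{j\in\Z/N}\zeta^{-j^2}$. If no $\omega_i$ is an integer, the invariant of \cite{CGP} is
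\begin{equation}\label{CGP}
\sN_N(W,L,\omega)=\Delta_+^{-b_+}\Delta_-^{-b_-}\sum_{k\in I^n}\ \prod_i\sd(\omega_i+k_i)\ F'(J_{\omega+k}\cup L).
\end{equation}
Here $F'$ is the renormalized (Akutsu--Deguchi--Ohtsuki) link invariant, $J_i$ is colored by $V_{\omega_i+k_i}$, and $\Delta_+\equiv_NN\bar{\mathfrak g}$, $\Delta_-\equiv_NN\mathfrak g$. Changing the framing of $L$ multiplies $\sN_N$ by a power of $\zeta$. For arbitrary presentations we use the following result.

\begin{teo}[\cite{GHP}; see also \cite{DGP}]\label{GHP}
For all $\omega$, the invariant $\sN_N(W,L,\omega)$ is given by \eqref{CGP} with the sum replaced by its Hennings form. That is, one cuts open a component of $L$, forms the universal invariant, and evaluates its $J_i$-entry by $\mu_{\omega_i}$ in place of $\sum_k\sd(\omega_i+k)\Tr_{V_{\omega_i+k}}$.
\end{teo}

\begin{defi}
An \emph{adapted presentation} of $(W,L)$ consists of a pure braid $\beta$ on $n\ge2$ strands and an integer $1\le r\le n$, such that $W$ is the $0$-surgery on the closure $J$ of $\beta$, and $L$ is the union of meridians of $J_1,\dots,J_{r-1}$ and $J_n$.
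\end{defi}

Suppose only that $\Lambda\omega\in\Z^n$. On weight modules, each crossing of $\beta$ acts by an element of $U_{\omega_i}\otimes U_{\omega_j}$ times $q^{\pm(\omega_iA_j+\omega_jA_i)}$. When these last factors are moved to the left, they rescale the generators and multiply up to $\prod_i\zeta^{(\Lambda\omega)_iA_i}$. So $\beta$ acts by a well-defined element $R_\beta\in\bigotimes_iU_{\omega_i}$. Put
\[
\Phi(\beta,r,\omega)=\big(\chi_{\omega_1}\otimes\dots\otimes\chi_{\omega_{r-1}}\otimes\mu_{\omega_r}\otimes\dots\otimes\mu_{\omega_n}\big)\Big(R_\beta\,\big((\sK^{N-1})^{\otimes(n-1)}\otimes1\big)\Big).
\]

\begin{prop}\label{PhiN}
If $\Lambda\omega\in2\Z^n$, then $\Phi(\beta,r,\omega)\equiv_N\Delta_+^{b_+}\Delta_-^{b_-}\,\sN_N(W,L,\omega)$.
\end{prop}
\begin{proof}
Apply Theorem \ref{GHP}. Close the first $n-1$ strands on the left, which inserts $\sK^{N-1}$ on each of them.

A meridian colored by $V_0$ inserts a central element $\mathsf s$, given by a formula independent of $\omega$, which acts on $V_\alpha$ by $\{N\alpha\}/\{\alpha\}=N/\sd(\alpha)$. Hence $\mu_\omega(\mathsf sx)=\chi_\omega(x)$ for $\omega\notin\Z$, and so for all $\omega$. This accounts for the strands $i<r$.

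Close the last strand on the right, which inserts $\sK^{1-N}$, and cut its meridian open. Evaluate on the highest weight vector of $V_0$. Only the Cartan parts of the two crossings contribute, and they insert $\sK^{N-1}$. The two insertions cancel.
\end{proof}

\section{From pure braids to distinguished triangulations}

\subsection{Adapted presentations}
\begin{lem}\label{adapted}
Every pair $(W,L)$ has an adapted presentation.
\end{lem}
\begin{proof}
Take a surgery link with even framings \cite{Kap}, disjoint from $L$. Add each component of $L$ with framing $0$, together with a $0$-framed meridian, which we mark. These pairs cancel, so $W$ is unchanged, and $L$ is now the union of meridians of the marked components. Write the framed link as a closed braid.

Consider a crossing of a component $K$, of framing $f$, with itself. Smoothing it gives two components $K_1,K_2$, and $K$ is their sum along a half-twisted band. Join meridian discs of $K_1$ and $K_2$ by a strip that runs along the core of the band, transversally to it. Let $K_3$ be the boundary of the resulting disc. Give $K_1,K_2,K_3$ the framings $f-2\,{\rm lk}(K_1,K_2)$, $0$, $0$, and mark $K_1$ if $K$ was marked.

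Sliding $K_1$ over $K_2$ along the band restores $K$ with framing $f$. It also makes $K_3$ a meridian of $K_2$, so that these two cancel. Hence the move preserves $(W,L)$. The circle $K_3$ is a figure-eight curve about two adjacent strands, so it can be added to the braid as one new strand. This strand comes from the side in front of the others, runs along the figure eight, and goes back.

The move keeps the framings even, and lowers by one the number of strands minus the number of components. Repeating it, we reach a pure braid. To change a framing by $\mp2$, stabilize that component by $\sigma^{\pm1}=\sigma^{\mp1}\sigma^{\pm2}$ and apply the move to the first letter. The result is again pure, and the new components have framing $0$. So all framings can be made zero. A conjugation puts the marked strands in place.
\end{proof}

\subsection{Pages and slides}
Let $\Sigma$ be an oriented disc with $n$ holes in a row. Mark two points $O,\infty$ on the outer boundary, and two points $P_i,P_i'$ on the boundary of the $i$th hole. A \emph{page} is a branched triangulation of $\Sigma$ with these vertices. A triangle is \emph{positive} if the order of its vertices induces the orientation of $\Sigma$, and \emph{negative} otherwise.

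The \emph{standard page} has edges $a_0,\dots,a_n$ from $O$ to $\infty$. The edges $a_0,a_n$ form the outer boundary, and the others cut $\Sigma$ into $n$ \emph{blocks} with one hole each. In the $i$th block we drop the index and write $a=a_{i-1}$, $a'=a_i$. The block has
\begin{itemize}
\item an edge $X$ from $O$ to $P$;
\item two edges $\gamma,\gamma'$ from $P$ to $P'$, which bound the hole;
\item two edges $d,d'$ from $P$ to $\infty$, one on each side of the hole;
\item an edge $Y$ from $P'$ to $\infty$.
\end{itemize}
Its four triangles, with their signs and their sides $(01,12,02)$, are
\[
X^+=(X,d,a),\quad \gamma^+=(\gamma,Y,d),\quad \gamma'^-=(\gamma',Y,d'),\quad X^-=(X,d',a').
\]
They all have $\infty$ as last vertex. In any page with this property we call the edges ending at $\infty$ \emph{vertical}, and we name a triangle by its other side and its sign. Reading the triangles about $\infty$ from $a_0$ to $a_n$ gives a word. The standard page is the word $Z_1\cdots Z_n$, where $Z=X^+\gamma^+\gamma'^-X^-$.

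A flip of an interior edge is realized by laying a tetrahedron on the page. We only use the flips $02\leftrightarrow13$ and $03\leftrightarrow12$. The \emph{standard charge} of a flip is $(0,2,-1)$ for $12\to03$, and $(0,0,1)$ in the other three cases. The \emph{state space} of a page is the tensor product of a copy of $\C^N$ for each positive triangle and of its dual for each negative one. We choose the sign $*$ so that a lower face of the tetrahedron is an input exactly when it is a positive triangle. A flip is then a linear map between state spaces.

\begin{lem}\label{inverse}
Opposite flips with the same roots and standard charges give inverse maps.
\end{lem}
The proof is in Section \ref{c-dilog}.

Suppose that a block $Z$ is followed by a letter $e^\pm$. The \emph{slide} $Ze^\pm\to e^\pm Z$ moves the initial point of $X$ along $e$, and replaces $X$ by an edge $\tilde X$. It consists of two flips: first the vertical edge between $X^-$ and $e^\pm$, then $X$. The two tetrahedra share the face $012$.
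\begin{itemize}
\item For $e^+$ this face is $(e,\tilde X,X)$, and the flips are $03\to12$ and $02\to13$.
\item For $e^-$ it is $(e,X,\tilde X)$, and the flips are $13\to02$ and $12\to03$.
\end{itemize}
Sliding $Z_i$ across the four letters of $Z_{i+1}$ turns the standard page into its image under a half twist, in which the two holes move by translation. We take this as the braid generator $\sigma_i^{-1}$, and the reversed sequence of flips as $\sigma_i$.

\begin{remark}\label{orient}
These choices fix how the signs $*$ depend on the orientation of $W$. Both possible conventions are in use \cite[Remark 2.1]{BB11}. The other one amounts to reversing the orientation of $W$, which for $S^3$ replaces $L$ by its mirror image.
\end{remark}

\subsection{The triangulation}
Let $(\beta,r)$ be an adapted presentation. Write $\beta$ as a word containing $\sigma_i^2\sigma_i^{-2}$ for every $i$. Starting from the standard page, which we call $\Sigma_n$, perform the following moves.
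\begin{enumerate}
\item[(i)] For $j=n-1,\dots,r$ in turn, slide $Z_j$ across the letters $X_n^+\gamma_n^+\cdots X_{j+1}^+\gamma_{j+1}^+$ that follow it. Call the resulting page $\Sigma_j$. In it, the side $a'$ of $Z_j$ is $Y_{j+1}$.
\item[(ii)] Undo the flips of (i). This gives a standard page $\Sigma_*$.
\item[(iii)] Perform the flips given by the word $\beta$.
\end{enumerate}
Glue the last page to the first, and call the result $\Tt$. Every interior edge is flipped sooner or later. So $\Tt$ triangulates the mapping torus of $\beta$ with the circles $\{x\}\times S^1$, $x\in\partial\Sigma$, collapsed to points. On the outer boundary this collapse restores $S^3$. On the $i$th hole it is the surgery on $J_i$ with the blackboard framing, which is $0$ because $\beta$ is pure.

Thus $\Tt$ is a branched triangulation of $W$ with $2n+2$ vertices, and $\gamma_i\cup\gamma_i'$ is a meridian of $J_i$. The edge $X_i$ never slides along an edge containing $P_i$, so all edges have distinct endpoints.

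\begin{lem}\label{standard}
For the standard charges, $C(e)=0$ if $e\subset\partial\Sigma$, and $C(e)=2$ otherwise.
\end{lem}
\begin{proof}
Let $\ell(e)$ be the number of triangles of the current page that have $e$ as their side $02$. Inspect the four flips. In each, the new edge has charge $\ell$, the old edge has charge $2-\ell$, and each of the other four has charge equal to the increment of its $\ell$. Now sum over the flips that involve $e$.
\end{proof}

\subsection{Moving the link}
Let $e$ be an interior edge of a page, with adjacent triangles $f,f'$. Put $S_e=S_{e,f}\otimes S_{e,f'}$, where on a negative triangle we use the contragredient operator. If $f$ has sides $(e_0,e_1,e_2)$ and $e=e_j$, form the sum of edges $\pm(e_{j-1}-e_{j+1})$, with the sign of $f$ and indices modulo $3$. Let $\delta(e)$ be the total of these expressions for $f$ and $f'$.

\begin{lem}\label{shear}
Let $s\in\frac12\Z$. One can change the charges so that the total charges change by $\delta C=2s\,\delta(e)$ and, up to $\equiv_N$, the state sum changes by the insertion of the operator $\big(\prod_{e'}x_{e'}^{-m\,\delta C(e')}\big)S_e^s$ at the given page.
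\end{lem}
\begin{proof}
Consider the tetrahedra about $e$ that lie above the page; they form a fan from $f$ to $f'$. In one where $e$ has type $j$, add $2{*}s$ to $c_{j+1}$ and subtract it from $c_{j-1}$. By \eqref{uv}, this has the same effect on $w_0',w_1'$ as multiplying $x_e$ by $\zeta^s$. So Lemma \ref{roots} applies. The operators cancel on the inner faces of the fan and leave $S_e^s$.

The sides $(01,12,02)$ of the faces $012$, $023$, $013$, $123$ have types $(0,1,2)$, $(2,0,1)$, $(0,2,1)$, $(1,0,2)$ respectively. Hence an input face with $e=e_j$ contributes $2s(e_{j-1}-e_{j+1})$ to $\delta C$, and an output face contributes the opposite. These terms also cancel on the inner faces. The scalar comes from \eqref{scalar}.
\end{proof}

In a block we find
\begin{align*}
\delta(X)&=a-d-a'+d',&\delta(d)&=X-a+Y-\gamma,\\
\delta(Y)&=\gamma-d-\gamma'+d',&\delta(d')&=\gamma'-Y+a'-X .
\end{align*}
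So $\delta(X)-\delta(d)-\delta(Y)-\delta(d')=2(a-a')$. This gives two changes of charges.
\begin{itemize}
\item The \emph{pivot} takes $s=\frac12$ on $X$ and $s=-\frac12$ on $d,Y,d'$. It has $\delta C=2(a-a')$.
\item The \emph{finger} is the inverse of the pivot together with $s=-1$ on $d$. It has $\delta C=2(a'+\gamma-X-Y)$.
\end{itemize}

\begin{prop}\label{dist}
Start from the standard charges. Apply the finger to $Z_j$ in $\Sigma_j$ for $r\le j\le n$, and the pivot to $Z_1,\dots,Z_{n-1}$ in $\Sigma_*$. Then $\Tt$ is a distinguished triangulation of $(W,L)$.
\end{prop}
\begin{proof}
The pivots change the total charges by $2(a_0-a_{n-1})$. In the fingers, $a'=a_n$ for $j=n$, and $a'=Y_{j+1}$ for $j<n$. So, by Lemma \ref{standard}, the total charge is $0$ on the circles $\gamma_i\cup\gamma_i'$ with $i<r$ and on the circle
\[
a_{n-1}\cup X_n\cup\gamma_n'\cup X_{n-1}\cup\gamma_{n-1}'\cup\dots\cup X_r\cup\gamma_r'\cup Y_r ,
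\]
and it is $2$ elsewhere. These circles contain all the vertices.

The last circle is obtained from $a_{n-1}\cup a_n$ by replacing $a'$ with $X_j\cup\gamma_j'\cup Y_j$, for $j=n,\dots,r$ in turn. Each replacement is an isotopy across the embedded quadrilateral $\gamma_j'^-\cup X_j^-$, which meets the current link only along $a'$. Finally, $a_{n-1}\cup a_n$ is parallel in $\Sigma_*$ to the boundary of the last hole.
\end{proof}

\section{The state sum as a trace of $R$-matrices}\label{ops}

By Lemma \ref{reduce} we may assume that $\rho$ is diagonal. Put $\tau_i=q^{-\omega_i}$. Take eigenvectors of $\rho$ at $O$ and $\infty$, one from each eigenline, and generic vectors at the other vertices. Then all $p_e$ are non-zero.

When $X^+$ and $X^-$ are lifted to the universal cover along their common side, their vertices $\infty$ differ by the loop about the hole. With the appropriate eigenline at $\infty$, we get $p_a/p_{a'}=p_d/p_{d'}=\tau^N$ in every block. We choose the roots of the first page so that
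\begin{equation}\label{matched}
x_a/x_{a'}=x_d/x_{d'}=\tau\qquad\text{in every block.}
\end{equation}
In each slide of a block, \eqref{matched} determines the root of the new vertical edge. The vertical roots of the letter that has been crossed are thereby multiplied by $\tau$. The root of $\tilde X$ is left free for now. Reversed slides follow the inverse rule, and in (ii) we restore the previous roots. The roots of the last page may differ from those of the first; we correct this in Proposition \ref{braid}.

\subsection{Slides and the Borel algebra}
Let $\Bb$ be the Hopf algebra generated by $K^{\pm1}$ and $E$, with
\[
EK=\zeta KE,\qquad\Delta K=K\otimes K,\qquad\Delta E=E\otimes1+K\otimes E .
\]
A triangle with sides $(e_0,e_1,e_2)$ and last vertex $\infty$ defines a simple $\Bb$-module on $\C^N$:
\[
K=tQ,\qquad E=yT,\qquad t=x_{e_2}/x_{e_1},\qquad y=x_{e_0}/x_{e_1}.
\]
A negative triangle carries the dual module, on which $E$ acts by $\varphi\mapsto-\varphi\circ K^{-1}E$. A word carries the tensor product.

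\begin{lem}[cf.\ \cite{K1}]\label{CG}
In a tetrahedron with last vertex $\infty$, the map $\Ll(u,v)\colon V_{013}\otimes V_{123}\to\C^N\otimes V_{023}$ is $\Bb$-linear, where $\Bb$ acts trivially on the factor $\C^N$ of the face $012$.
\end{lem}
The proof is in Section \ref{c-dilog}.

Consider a word running between vertical edges $a,a'$ whose initial points carry the vectors $\xi,\xi'$. On it we have $K^N=p_a/p_{a'}$ and $E^N=\det(\xi,\xi')/p_{a'}$. This is clear for one letter. It follows in general from $\Delta E^N=E^N\otimes1+K^N\otimes E^N$ and the Pl\"ucker relation. In a block of a standard page, $\xi$ and $\xi'$ are proportional, so $E^N=0$.

Let $V_X$ be the module of $X^+$, with parameters $t_X,y_X$. Identify the space of $X^+$ and $X^-$ with $\End(V_X)$. The state space of a block, again denoted by $Z$, then has the basis
\[
T^kQ^l\otimes e_i\otimes e^j,\qquad 0\le k<N,\quad l,i,j\in\Z/N .
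\]
Define operators $\deg$ and $\wt$, with values in $\Z/N$, and an operator $\partial$ by
\[
\deg=k+l,\qquad\wt=i-j-k,\qquad\partial(T^kQ^l)=y_X^{-1}\,(k)\,T^{k-1}Q^l .
\]
From now on we omit permutations of tensor factors.

\begin{lem}\label{slide}
Let $Z$ slide across a word $M$, on which $K$ and $E$ act, before the slide, by $t_MQ_M$ and $E_M$. Here $t_M$ is the ratio of the roots of the first and last vertical edges of $M$. With standard charges, the slide acts by
\[
G\,\sum_{j=0}^{N-1}\frac{1}{(j)!}\,(E_M/\tau)^j\,Q_M^{\deg}\,\partial^j ,
\]
where $G$ multiplies $T^kQ^l$ by $\lambda^k$, and $\lambda=t_Mx_{\tilde X}/x_X$.
\end{lem}
\begin{proof}
Let $M'$ be the module of the word after the slide. It has the same $K$, and $E=E_M/\tau$. We claim that the slide sends $b\otimes w$ to $b_{(1)}w\otimes b_{(2)}$. Here $b\in\Bb$ stands for its image in $\End(V_X)$, while $b_{(1)}$ acts on $w\in M'$ and $b_{(2)}$ acts on $V_{\tilde X}$. By coassociativity it suffices to treat one letter.

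By \eqref{matched}, the two tetrahedra of the slide have proportional vertical roots, hence the same $u,v$. For a letter $e^+$, Lemma \ref{CG} says that $\phi=\Ll$ is a $\Bb$-linear isomorphism $M'\otimes V_{\tilde X}\to\C^N\otimes V_X$. For a letter $e^-$ we have $M'=V^*$ for a module $V$. Combining $\Ll^{-1}\colon\C^N\otimes V_{\tilde X}\to V\otimes V_X$ with the evaluation $V^*\otimes V\to\C$, we get a $\Bb$-linear map $\phi\colon M'\otimes V_{\tilde X}\to(\C^N)^*\otimes V_X$.

In both cases the first flip has the entries of $\phi$. By Lemma \ref{inverse} the second has those of $\phi^{-1}$. Their contraction along the common face sends $b$ to $\phi^{-1}(1\otimes b)\phi=\Delta(b)$, which proves the claim.

Now $Q=K/t_X$ and $T=E/y_X$ have coproducts $Q_M\otimes Q$ and $(E_M/\tau y_X)\otimes1+\lambda\,Q_M\otimes T$. The $q$-binomial theorem gives the formula.
\end{proof}

\subsection{The quantum group of a block}
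Define $A$ and $z$, with values in $\Z/N$, by $\deg=z+A$ and $\wt=z-A$. On $Z$ put
\[
\sK=\tau^{-1}\zeta^A,\qquad\sE=E\sK,\qquad\sF=-\partial/\{1\}.
\]

\begin{lem}\label{qgroup}
In a standard page these operators make $Z$ a $U_\omega$-module, and $\zeta^z$ commutes with them.
\end{lem}
The proof is in Section \ref{c-block}. Thus $Z$ is a module over $\mathcal U=U_\omega\otimes\C[\Z/N]$. We regard an element $x\in\mathcal U$ as a function $z\mapsto x(z)\in U_\omega$.

The operator $S_X$ is conjugation by $Q$ on $\End(V_X)$, so it acts by $\zeta^{-k}$. Up to $\equiv_N$, the product $S_XS_dS_YS_{d'}$ is conjugation by $T$ on $\End(V_X)$ and by $Q^{-1}$ on the other two letters, so it acts by $\zeta^{l-i+j}$. Therefore
\begin{equation}\label{monomial}
S_X^{-1}S_dS_YS_{d'}\equiv_N\zeta^{\deg-\wt}=\zeta^{2A}.
\end{equation}
By Lemma \ref{shear}, the pivot inserts $\tau^{1-N}\zeta^{-A}=\sK^{N-1}$, and the finger inserts
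\begin{equation}\label{finger}
\sD=\Big(\frac{x_Xx_Y}{x_{a'}x_\gamma}\Big)^{N-1}S_d^{-1}\,\zeta^A .
\end{equation}
The next lemma is the key to the whole computation. It is proved in Section \ref{c-trace}.

\begin{lem}\label{traces}
Let $Z$ be a block of a standard page. For all $x\in\mathcal U$,
\[
\Tr_Z(x)=\sum_z\chi_\omega(x(z)),\qquad\Tr_Z(x\sD)=\theta\sum_z\mu_\omega(x(z)),
\]
where $\theta$ is an $N$th root of unity independent of $x$. The second formula still holds if $\sD$ is multiplied by a scalar on the span of the basis vectors with $k\ne0$.
\end{lem}

\subsection{The braid}
We regard $Z_i$ as a module over $\mathcal U_i=U_{\omega_i}\otimes\C[\Z/N]$ by means of the roots of the first page, which are also those of $\Sigma_*$.

\begin{prop}\label{braid}
With standard charges, the flips of {\rm(iii)} followed by the gluing act, up to $\equiv_N$, by the element
\[
\mathbf R(z)=\zeta^{-z\cdot\Lambda z}\,q^{-\omega\cdot\Lambda\omega/2}\ \Theta R_\beta\Theta^{-1},\qquad\Theta=\zeta^{\sum_{i<j}z_iA_j}.
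\]
\end{prop}
\begin{proof}
Subscripts refer to strands and follow them through the braid. Consider a negative crossing, in which $Z_1$ slides across $Z_2$. On $Z_2$ we have $K=\tau_2\zeta^{\wt}$ and $E^N=0$. Comparing the action of $E^N$ on the two sides of $\phi$ in Lemma \ref{slide} gives $p_{\tilde X}=p_X/\tau_2^N$. So we can choose $x_{\tilde X}=x_X/\tau_2$. Then $G=1$, and the crossing acts by
\[
\kappa=\sum_j\frac1{(j)!}\,(E_2/\tau_1)^j\,\zeta^{\deg_1\wt_2}\,\partial_1^j .
\]
The crossing divides the roots of $X,a,a'$ in $Z_1$ by $\tau_2$, and multiplies the vertical roots of $Z_2$ by $\tau_1$. By \eqref{Eaction} below, it divides $E_1$ by $\tau_2$ and $E_2$ by $\tau_1$. It multiplies $\partial_1$ and $\partial_2$ by the same numbers. So at every stage $E_i$ and $\partial_i$ are $\epsilon_i$ and $\epsilon_i^{-1}$ times the initial operators, for some scalars $\epsilon_i$. In particular, (iii) acts by an element of $\bigotimes\mathcal U_i$.

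We compute this element on weight modules, where $\epsilon^A=\prod\epsilon_i^{A_i}$ makes sense. Let $\epsilon$ and $\epsilon'$ be the scalars before and after the crossing. Then $\kappa=\epsilon'^A\hat\kappa\,\epsilon^{-A}$, where $\hat\kappa$ is $\tau_2^{A_1}\tau_1^{A_2}$ times the above sum written with the initial operators. Moving the Cartan factors to the right gives
\[
\hat\kappa=\sum_j\frac{\zeta^{-jz_2}}{(j)!}\,\partial_1^j\,E_2^j\sK_2^j\ \tau_2^{A_1}\tau_1^{A_2}\,\zeta^{(z_1+A_1)(z_2-A_2)} .
\]
We have $E^j\sK^j=\zeta^{-j(j-1)/2}\sE^j$ and $\tau_2^{A_1}\tau_1^{A_2}\zeta^{-A_1A_2}=q^{\omega_1\omega_2/2}q^{-\mathsf H_1\mathsf H_2/2}$. Comparing with \eqref{braiding}, we obtain
\[
\hat\kappa=\zeta^{z_1z_2}\,q^{\omega_1\omega_2/2}\ \zeta^{z_2A_1}\,\mathsf c^{-1}\,\zeta^{-z_1A_2}.
\]
Define $\Theta$ at each level of the braid by summing $z_iA_j$ over the pairs with $i$ to the left of $j$. Since $\mathsf c$ commutes with $A_1+A_2$, the last three factors equal $\Theta_{\rm after}\,\mathsf c^{-1}\,\Theta_{\rm before}^{-1}$. A positive crossing gives the inverse. Hence the product of all the $\hat\kappa^{\pm1}$ is $\mathbf R$, and (iii) acts by $\epsilon_{\rm final}^A\,\mathbf R$.

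The net number of slides of $Z_i$ across $Z_j$ is $-\Lambda_{ij}$, and so is that of $Z_j$ across $Z_i$. Put $s_i=(\Lambda\omega)_i$, an even integer. In the last page we therefore have $\epsilon_i=\zeta^{-s_i}$. The root of $X_i$ has been multiplied by $q^{-s_i}$, those of $d_i,Y_i,d_i'$ by $q^{s_i}$, and the others are unchanged.

To glue, we must restore the initial roots. Apply Lemma \ref{roots} to the fan of tetrahedra about $e$ below the last page. It shows that replacing a root $\zeta^sx_e$ by $x_e$ amounts to composing with $S_e^s$. By \eqref{monomial}, the gluing thus contributes $\prod_i\zeta^{s_iA_i}=\epsilon_{\rm final}^{-A}$.
\end{proof}

\subsection{Proof of Theorem \ref{formula} when $\Lambda\omega\in2\Z^n$}
Let $\Gamma_j$ be the operator of the slide of $Z_j$ in (i), and let $\sD_j$ be the finger operator in $\Sigma_j$. Put $F=\mathbf R\cdot((\sK^{N-1})^{\otimes(n-1)}\otimes1)$. By Propositions \ref{dist} and \ref{braid}, and Lemmas \ref{inverse} and \ref{shear},
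\begin{equation}\label{trace}
\Hh_N(W,L,\rho)\equiv_NN^{-2n}\Tr\big(F\;\Gamma_{n-1}^{-1}\cdots\Gamma_r^{-1}\,\sD_r\Gamma_r\cdots\sD_{n-1}\Gamma_{n-1}\,\sD_n\big).
\end{equation}
Let $\mathcal A_j$ be the image of $\mathcal U_j$ in $\End(Z_j)$. Put $\nu_j(x)=\sum_z\mu_{\omega_j}(x(z))$. By Lemmas \ref{integral} and \ref{traces}, this is a trace on $\mathcal A_j$.

Suppose that $r<n$. By Lemma \ref{slide} we have $\Gamma_r=G\Gamma'$, where $\Gamma'$ is an invertible element of $\mathcal A_r\otimes\End(Z_{r+1}\otimes\dots\otimes Z_n)$. The slide multiplies $x_X/x_{a'}$ by $\lambda$. So \eqref{finger} gives $\sD_r=\lambda^{N-1}\sD$, where $\sD$ is the finger operator of $Z_r$ in the first page. The operator $\sD$ lowers $k$ by one modulo $N$. Hence $G^{-1}\sD_rG$ equals $\sD$ for $k=0$ and $\lambda^N\sD$ for $k\neq0$, and Lemma \ref{traces} applies to it.

The other $\Gamma_j$ and $\sD_j$ do not act on $Z_r$. So the trace in \eqref{trace} has the form $\Tr(F'\,\Gamma_r^{-1}\sD_r\Gamma_r)$, where the $Z_r$-entries of $F'$ lie in $\mathcal A_r$. It equals
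\[
\Tr\big(\Gamma'F'\Gamma'^{-1}\cdot G^{-1}\sD_rG\big)\equiv_N(\nu_r\otimes\Tr)(\Gamma'F'\Gamma'^{-1})=(\nu_r\otimes\Tr)(F').
\]
This is an expression of the same kind as before. The factor $Z_r$ is removed, $\nu_r$ is applied to $F$, and the product starts at the index $r+1$.

Repeat this for $r+1,\dots,n-1$, and then apply Lemma \ref{traces} to the remaining blocks. The trace in \eqref{trace} becomes
\[
\sum_{z\in(\Z/N)^n}\big(\chi_{\omega_1}\otimes\dots\otimes\chi_{\omega_{r-1}}\otimes\mu_{\omega_r}\otimes\dots\otimes\mu_{\omega_n}\big)(F(z)).
\]
All these forms are traces, and $\Theta$ commutes with the $\sK_i$. So $\Theta$ drops out, and Proposition \ref{braid} gives the stated formula.\qed

\subsection{End of the proof of Theorem \ref{formula}}\label{nonlift}
In general we only have $\Lambda\omega\in\Z^n$, and the vectors $\xi$ and the $p_e$ are defined up to sign. Logarithms of $\pm p_e$ still define a flattening, now with $x_e^N=\pm p_e$. The numbers $u$ and $v$ become the $N$th roots of the cross-ratios $w_0$ and $1-w_0$ that satisfy \eqref{uv} up to sign. They are unique because $N$ is odd. So the tensors depend only on the squares $x_e^2$, and \eqref{scalar} and Lemmas \ref{reduce} and \ref{shear} hold with $\equiv_{2N}$.

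Before the last page is glued to the first, the $\omega_i$ still lift $\rho$ to $SL(2,\C)$, so the computation above is unchanged. In the gluing, $s_i$ may now be odd. In that case $q^{s_i}=-\zeta^{s_i/2}$, and this sign does not affect the tensors.\qed

\subsection{Proof of Theorem \ref{main}}
Choose an adapted presentation, by Lemma \ref{adapted}. Since $b_++b_-=n-b_1(W)$, we have
\begin{gather*}
\Delta_+^{b_+}\Delta_-^{b_-}\equiv_NN^{3(n-b_1(W))/2}\Big(\frac{\mathfrak g}{\sqrt N}\Big)^{b_--b_+},\\
\sum_z\zeta^{-z\cdot\Lambda z}=N^{n/2}\Big(\frac{\mathfrak g}{\sqrt N}\Big)^{b_+-b_-}\Zab(W).
\end{gather*}
Also $q^{-\omega\cdot\Lambda\omega/2}\equiv_Ne^{-2\pi i\,{\rm cs}(\omega)/N}$. Substitute these and Proposition \ref{PhiN} in Theorem \ref{formula}.\qed

\section{Kashaev's state sums and the WRT invariants}\label{appl}

Kashaev's state sums $K_N(W,L)$ of \cite{K1} are built from an injective function $\varphi$ on the vertices of $\Tt$. By \cite[\S4.2]{BB11}, they contract the same tensors $\Ll^{\pm1}$ as $\Hh_N(W,L,\rho_{\rm triv})$, for the vectors $\xi=(1,\varphi)$. Their scalar factor is, up to sign, $\prod(x_{02}x_{13})^m\prod_{e\notin H}x_e^{-2m}$, which is the right side of \eqref{scalar}. So for every pair $(W,L)$,
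\[
K_N(W,L)\equiv_{2N}\Hh_N(W,L,\rho_{\rm triv})\equiv_NN^{-3b_1(W)/2}\,\Zab(W)\,\sN_N(W,L,0).
\]
Once $L$ is framed, the last expression is a complex number with no ambiguity. It therefore selects a preferred phase for these state sums.

\begin{proof}[Proof of Corollary \ref{local}]
Take a surgery link $J$ that is split from $L$. By Theorem \ref{GHP}, $\sN_N(W,L,0)$ is $\langle L\rangle_N$ times the Hennings invariant of $W$ for the algebra $U_0$. After the substitution $\sF\mapsto-\sF$, this algebra is the small quantum group at the root $-q$, which has odd order $N$. By \cite[Theorem 1.1]{CKS}, its Hennings invariant is $h(W)$ times the corresponding $SO(3)$ invariant ${\rm WRT}_N(W)$. Theorem \ref{main} now gives the formula, both sides being zero if $b_1(W)>0$. For an integral homology sphere, $h(W)=\Zab(W)=1$.

If $\omega\notin H^1(W;\Z/2\Z)$, then $J$ can be chosen with no $\omega_i$ an integer \cite{CGP}. Then \eqref{CGP} vanishes, because $F'$ vanishes on split links.
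\end{proof}

\section{Tensor computations}\label{compute}

\subsection{The matrix dilogarithm}\label{c-dilog}
Put $\Psi(k)=h(u)\psi(u,v|k)$, so that $\Ll^{ij}_{kl}=\zeta^{kj+k^2/2}\Psi(i-k)\delta_{i+j,l}$.

\begin{proof}[Proof of Lemma \ref{roots}]
Replacing $v$ by $\zeta v$ turns $\Psi(k)$ into $\zeta^k\Psi(k)$. Since $g(\zeta u)^N=g(u)^Nv^N/(1-\zeta u)^N$, replacing $u$ by $\zeta u$ turns $\Psi(k)$ into $\Psi(k+1)$, up to $\equiv_N$. So, for an edge of type $0$, $1$ or $2$, the factor $\Psi(i-k)$ becomes respectively
\[
\zeta^{i-k}\Psi(i-k),\qquad\Psi(i-k+1),\qquad\zeta^{k-i}\Psi(i-k-1).
\]
The six tensors asserted by the lemma are
\[
\begin{array}{lll}
01:\ \zeta^{i-k}\Ll^{ij}_{kl},&03:\ \Ll^{i+1,j}_{k,l+1},&02:\ \zeta^{-l}\Ll^{ij}_{k+1,l},\\[3pt]
23:\ \zeta^{l-j}\Ll^{i,j-1}_{k,l-1},\quad&12:\ \zeta^{j+k}\Ll^{ij}_{k-1,l},\quad&13:\ \zeta^{-i}\Ll^{i-1,j+1}_{kl}.
\end{array}
\]
Substitution shows that each column gives the corresponding factor, up to $\equiv_N$. The statement for $\Ll^{-1}$ follows by inversion.
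\end{proof}

\begin{proof}[Proof of Lemma \ref{inverse}]
For $02\leftrightarrow13$ the two tensors are $\Ll(u,v)$ and $\Ll^{-1}(u,v)$. For $03\leftrightarrow12$ they are either $\Ll^{-1}(u,v)$ and $u^{1-N}\Ll(u,\zeta v)$, or $\Ll(u,v)$ and $u^{1-N}\Ll^{-1}(u,v/\zeta)$. In both cases it suffices to show that
\[
\sum_{j,k}\Ll(u,\zeta v)^{ij}_{kl}\ \Ll^{-1}(u,v)^{kl'}_{i'j}=u^{N-1}\delta_{i,i'}\delta_{l,l'} .
\]
The sum vanishes unless $l-i=l'-i'$. Write $i-i'\equiv p$ with $0\le p<N$, and put $s=i'-k$. The sum is then
\[
\frac{(\zeta v)^p}{N}\sum_{s\in\Z/N}\zeta^s\,f_p(u\zeta^s),\qquad f_p(t)=\frac{1-t^N}{\prod_{j=0}^p(1-t\zeta^j)} .
\]
Here $f_p$ is a polynomial of degree $N-1-p$, and the sum over $s$ picks out its term in $t^{N-1}$. The result is $0$ for $p>0$, and $u^{N-1}$ for $p=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{CG}]
The map commutes with $K$ because $t_{013}t_{123}=t_{023}$ and $i+j=l$. By \eqref{uv}, $v=y_{013}/y_{023}$ and $u=t_{013}y_{123}/y_{023}$. So commuting with $E$ means that
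\[
\Ll^{ij}_{kl}=v\,\Ll^{i-1,j}_{k,l-1}+u\zeta^i\,\Ll^{i,j-1}_{k,l-1}.
\]
This is the recursion $v\Psi(s-1)=(1-u\zeta^s)\Psi(s)$ for $s=i-k$.
\end{proof}

\subsection{The integral}\label{c-int}
\begin{proof}[Proof of Lemma \ref{integral}]
Both forms vanish on $\sF^i\sE^j\sK^l$ if $i\ne j$. The element $\{1\}^{2j}\sF^j\sE^j$ is a monic polynomial of degree $j$ in the Casimir element $\{1\}^2\sF\sE+q\sK+q^{-1}\sK^{-1}$, with coefficients in $\C[\sK^{\pm1}]$.

The Casimir element acts on $V_{\omega+k}$ by $-C_k$, where $C_k=q^{\omega+k}+q^{-\omega-k}$. Let $\mathcal P$ be the monic polynomial with $\mathcal P(t+t^{-1})=t^N+t^{-N}-q^{N\omega}-q^{-N\omega}$. Its roots are the $N$ distinct numbers $C_k$, and $\sd(\omega+k)=N^2/\mathcal P'(C_k)$. By Lagrange interpolation,
\[
\sum_{k\in I}\sd(\omega+k)\,C_k^j=N^2\delta_{j,N-1}\qquad(0\le j<N).
\]
Finally, the trace of any power of $\sK$ on $V_{\omega+k}$ does not depend on $k$, and that of $\sK^l$ is $N\delta_{l,0}$ for $0\le l<N$.
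\end{proof}

\subsection{The relations on a block}\label{c-block}
\begin{proof}[Proof of Lemma \ref{qgroup}]
By \eqref{matched}, the module of $X^-$ is dual to $V_X$ with $E$ multiplied by $\tau$. So, for $b\in\End(V_X)$ and $\eta$ in the space of $\gamma^+\gamma'^-$,
\begin{equation}\label{Eaction}
E(b\otimes\eta)=Eb\otimes\eta+Kb\otimes E\eta-\tau\,KbK^{-1}E\otimes K\eta .
\end{equation}
Also $K=\tau\zeta^{\wt}$ on $Z$. The operator $E$ raises $\deg$ by one and lowers $\wt$ by one, and $\partial$ does the opposite. So both commute with $z$, and they shift $A$ by $+1$ and $-1$ respectively.

On $\End(V_X)$ we have $\partial E=1$, $\partial K=0$ and $\partial(bb')=(\partial b)b'+\zeta^{-\deg b}\,b\,\partial b'$. Applying this to \eqref{Eaction} gives the operator identity
\begin{equation}\label{comm}
\partial E-\zeta^{-1}E\partial=1-\tau^2\zeta^{\wt-\deg}=1-\sK^{-2}.
\end{equation}
Multiplying by $\sK$ on the right gives $[\sE,\sF]=(\sK-\sK^{-1})/\{1\}$. Finally $E^N=\partial^N=0$ and $\sK^N=q^{N\omega}$.
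\end{proof}

\subsection{The two traces}\label{c-trace}
\begin{proof}[Proof of Lemma \ref{traces}]
We use the fact that $T^s$ times a diagonal matrix is traceless unless $s\equiv0$ modulo $N$.

\emph{The first formula.} Let $x$ be $E^{p'}\partial^p$ times a function of $\deg$ and $\wt$, with $0\le p,p'<N$. Terms of $E^{p'}$ that involve the middle term of \eqref{Eaction} are traceless on the factor $\gamma^+$ or $\gamma'^-$. So we may drop that term. The remaining operator $E_0$ raises $k$ by one modulo $N$, preserves $l,i,j$, and still satisfies \eqref{comm}. In particular only $p=p'$ contributes.

Fix $l,i,j$, and consider the $N$ basis vectors with $k=0,\dots,N-1$. The first is killed by $\partial$, so \eqref{comm} determines the diagonal entries of $E_0^p\partial^p$ on all of them. These entries are thus the same as on the module $V_\alpha$ that has the same eigenvalue of $\sK$ on its lowest vector. At $k=0$, the pair $(\deg,\wt)=(l,i-j)$ takes each value in $(\Z/N)^2$ exactly $N$ times. Hence so does $(z,A)$, which gives the formula.

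\emph{The second formula.} By \eqref{finger} we have $\sD\equiv_N\mathsf B\,\sK^{1-N}$, where
\[
\mathsf B=\Big(\frac{y_X}{t_Xy_\gamma}\Big)^{N-1}\,T^{-1}Q\otimes T
\]
acts on the factors $X^+$ and $\gamma^+$. We compute $\Tr\big(\mathsf B\,\partial^pE^{p'}\zeta^{s\wt+s'\deg}\big)$ for $0\le p,p'<N$.

For the trace on $\gamma^+$ to be non-zero, $E^{p'}$ must supply $T^{N-1}$ on that factor. This forces $p'=N-1$, and only the term $(t_XQ\otimes y_\gamma T)^{N-1}$ of $E^{N-1}$ contributes. What remains on $\End(V_X)$ is the map
\[
b\mapsto y_X^{N-1}\,T^{-1}Q\,\partial^p(Q^{-1}b).
\]
It sends $T^kQ^l$ to a multiple of $T^{k-p-1}Q^l$, and this multiple is zero if $k<p$. A diagonal entry therefore requires $p=k=N-1$, and then it equals $\zeta^{-1}(N-1)!$. In this entry $\mathsf B$ is applied to a vector with $k=0$, which proves the last assertion of the lemma.

Summing over $l,i,j$ gives
\[
\Tr\big(\mathsf B\,\partial^pE^{p'}\zeta^{s\wt+s'\deg}\big)\equiv_NN^3\,(N-1)!\ \delta_{p,N-1}\delta_{p',N-1}\delta_{s,0}\delta_{s',0}.
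\]
Recall that $(N-1)!$ is the quantum factorial, so $(N-1)!=N(1-\zeta^{-1})^{1-N}\equiv_NN\{1\}^{1-N}$. Also
\[
\sK^{1-N}\sF^{N-1}\sE^{N-1}\equiv_N\{1\}^{1-N}\partial^{N-1}E^{N-1}.
\]
So, on the basis $\sF^p\sE^{p'}\sK^l\zeta^{sz}$ of $\mathcal U$, the form $x\mapsto\Tr(x\sD)$ vanishes except at $\sF^{N-1}\sE^{N-1}$. There it is $\equiv_NN^4\{1\}^{2-2N}$. The form $x\mapsto\sum_z\mu_\omega(x(z))$ has the same values.
\end{proof}

\end{document}
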